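\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{probl}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\sf T}}
\newcommand{\alphabal}{\alpha_{\mathrm{bal}}}
\newcommand{\gbal}{g_{\mathrm{bal}}}
\newcommand{\hbal}{h_{\mathrm{bal}}}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\title{A short hardness proof for balanced biindependent pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laurent, Polak and Vargas (2023) proved, through a chain of three reductions, that deciding whether some maximum independent set of a bipartite graph is balanced is an NP-complete problem. We prove this with a single short reduction from CLIQUE. The bipartite graph we use records the inclusions in a list of sets: the vertices and edges of the input graph, the empty set and the whole vertex set, each suitably repeated. It is connected, and it also yields their hardness results for the largest product $|A|\cdot|B|$ and the largest ratio $|A|\cdot|B|/(|A|+|B|)$ of a biindependent pair $(A,B)$. Separately, we give a short proof of their comparison of two semidefinite bounds for these parameters.
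\end{abstract}

\section{Introduction}

Let $G=(V_1\cup V_2,E)$ be a bipartite graph. A pair $(A,B)$ with $A\subseteq V_1$ and $B\subseteq V_2$ is \emph{biindependent} when no edge joins $A$ to $B$. Its \emph{size} is $|A|+|B|$, and it is \emph{balanced} when $|A|=|B|$. Maximizing over all biindependent pairs gives the parameters
\[
\alpha(G):=\max\,(|A|+|B|),\qquad g(G):=\max\,|A|\cdot|B|,\qquad h(G):=\max\,\frac{|A|\cdot|B|}{|A|+|B|},
\]
where we read $0/0$ as $0$. We write $\alphabal(G)$, $\gbal(G)$ and $\hbal(G)$ for the same maxima over balanced biindependent pairs. The inequalities between the harmonic, geometric and arithmetic means give
\begin{equation}\label{eqchain}
\tfrac14\alphabal(G)=\tfrac12\sqrt{\gbal(G)}=\hbal(G)\ \le\ h(G)\ \le\ \tfrac12\sqrt{g(G)}\ \le\ \tfrac14\alpha(G).
\end{equation}
We now describe the results of Laurent, Polak and Vargas \cite{LPV} that we reprove, and how the proofs differ.

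\subsection*{Complexity results.}

The stability number $\alpha(G)$ of a bipartite graph is found in polynomial time by a matching algorithm, whereas $g(G)$ is NP-hard, as shown by Peeters \cite{Peeters}. The main theorem of \cite{LPV} (Theorem~2.1 there and below) says that deciding whether $\alphabal(G)=\alpha(G)$ is NP-complete. It implies that $h(G)$ is NP-hard too.

The proof in \cite{LPV} adapts a gadget of Chen and Kanj \cite{CK}. In that gadget a balanced maximum independent set encodes a clique containing half of the vertices and also half of the edges of the input graph. So the input has to be prepared first, which leads to the reductions
\[
\text{CLIQUE}\le_P\text{HALF-SIZE-CLIQUE}\le_P\text{HALF-SIZE-CLIQUE-EDGE}\le_P\text{$\alpha$-BAL-BIP}.
\]
The middle one must produce exactly $|V|(|V|-2)/4$ edges while controlling the clique number. It uses an expansion of an auxiliary six-vertex graph, two joins and a disjoint union.

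We go from CLIQUE to $\alpha$-BAL-BIP directly, leaving the input graph unchanged. The maximum independent sets of our bipartite graph are, almost by definition, the downward closed parts of a list of sets. Balance asks for a closed part that makes up half of the list. Any prescribed size can be turned into one half by adding copies of a smallest and of a largest set. This observation replaces both intermediate problems, and what remains is one linear equation.

\subsection*{Semidefinite approximations.}

Set $V=V_1\cup V_2$ and let $C$ be the symmetric matrix with $C_{ij}=\frac12$ if $i,j\in V$ lie on different sides, and $C_{ij}=0$ otherwise. The hardness results are the motivation in \cite{LPV} for the bounds
\begin{align}
g_1(G)&:=\max\Big\{\langle C,X\rangle:\begin{pmatrix}1&\diag(X)\T\\ \diag(X)&X\end{pmatrix}\succeq0,\ X_{ij}=0\text{ for }\{i,j\}\in E\Big\},\label{eqg1}\\
h_1(G)&:=\max\big\{\langle C,X\rangle: X\succeq0,\ \Tr(X)=1,\ X_{ij}=0\text{ for }\{i,j\}\in E\big\}.\label{eqh1}
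\end{align}
They compare as follows.

\begin{proposition}[{\cite[Proposition 1.2]{LPV}}]\label{propsdp}
Every bipartite graph $G$ satisfies
\[
h(G)\le\tfrac12\sqrt{g(G)}\le h_1(G)\le\tfrac12\sqrt{g_1(G)}\le\tfrac14\alpha(G).
\]
\end{proposition}

The third inequality is the difficult one. In \cite[Section 3.3]{LPV} it is derived from complementary slackness, by evaluating two candidate solutions and distinguishing several cases. We obtain it from one entrywise product with a Cauchy-type matrix.

\subsection*{Organization of the paper.}

Section~\ref{seccomplexity} contains the whole proof of the main theorem, followed by its consequences for the other parameters. Section~\ref{secsdp}, which is not needed for the main theorem, proves Proposition~\ref{propsdp}. Section~\ref{secconcluding} has some final comments.

\subsection*{Some notation and preliminaries.}

We set $[N]=\{1,\ldots,N\}$, view edges as two-element sets, and identify the independent sets of a bipartite graph with its biindependent pairs. By K\H{o}nig's theorem, $\alpha(G)=|V|-\nu(G)$ for $G$ bipartite, where $\nu(G)$ is the largest size of a matching. The vector $\diag(X)$ is the diagonal of $X$, and $\Diag(u)$ is the diagonal matrix with diagonal $u$. The entrywise product of two matrices is written $P\circ K$. Schur's product theorem states that $P\circ K\succeq0$ whenever $P\succeq 0$ and $K\succeq0$ (see \cite[Chapter 1]{Bhatia}).

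\section{Complexity results.}\label{seccomplexity}

Only two decision problems are involved.

\begin{probl}[$\alpha$-BAL-BIP]
The input is a bipartite graph $G$. Does $\alphabal(G)=\alpha(G)$ hold?
\end{probl}

\begin{probl}[CLIQUE]
The input is a graph $G=(V,E)$ and an integer $k$. Does $G$ contain $k$ pairwise adjacent vertices?
\end{probl}

Karp \cite{Karp} showed that CLIQUE is NP-complete, and we use no other hardness result. Discarding trivial instances, we assume $|V|\ge3$ and $1\le k\le|V|$. Our goal is the following theorem, with its corollary.

\begin{theorem}[\cite{LPV}]\label{theomain}
The problem {\rm $\alpha$-BAL-BIP} is NP-complete.
\end{theorem}

\begin{corollary}[\cite{LPV}]
It is NP-hard to compute $h(G)$ for bipartite graphs $G$.
\end{corollary}

\begin{proof}
We have $\frac{ab}{a+b}\le\frac{a+b}4$ for $a,b\ge 0$, with equality exactly when $a=b$. So $\alphabal(G)=\alpha(G)$ if and only if $h(G)$ equals the polynomial-time computable number $\frac14\alpha(G)$.
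\end{proof}

The ingredients of our reduction have earlier sources. Lemma~\ref{lemclosed} is a form of the correspondence between ideals of a poset and minimal vertex covers of a bipartite graph, due to Herzog and Hibi \cite{HH} (see also \cite{HHO,Villarreal}). Detecting a clique by counting vertices and edges with different weights is the device behind \cite{CK,LPV}, and it is familiar from the partially ordered knapsack problem \cite{JN}. Finally, a closed half of a list is a special case of a oneway bisection of a digraph, whose existence Feige and Yahalom \cite{FY} proved NP-hard to decide. Our contribution is to combine these ideas in one construction that can be checked from scratch in a few lines.

\begin{definition}
Let $S_1,\ldots,S_N$ be a list of sets, with repetitions allowed. Its \emph{inclusion graph} is the bipartite graph whose sides $V_1,V_2$ are two copies of $[N]$, where $i\in V_1$ is adjacent to $j\in V_2$ if $S_i\subseteq S_j$. A set $D\subseteq[N]$ is \emph{closed} if $j\in D$ and $S_i\subseteq S_j$ imply $i\in D$.
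\end{definition}

\begin{lemma}\label{lemclosed}
The maximal biindependent pairs of an inclusion graph are the pairs $([N]\setminus D,D)$ with $D$ closed. In particular, they all have size $N$.
\end{lemma}

\begin{proof}
These pairs are biindependent by the definition of a closed set, and they have equal sizes. Every biindependent pair $(A,B)$ is contained in one of them, because the set $D=\{i: S_i\subseteq S_j\text{ for some }j\in B\}$ is closed, contains $B$ and is disjoint from $A$.
\end{proof}

Here is the reduction.

\begin{theorem}\label{theoreduction}
Let $G=(V,E)$ and $k$ form an instance of {\rm CLIQUE}. Set $s:=k^2|V|+|E|$ and $t:=k^3+\binom k2$, and let $H$ be the inclusion graph of the list consisting of
\[
s\text{ copies of }\emptyset,\qquad k^2\text{ copies of }\{v\}\text{ for each }v\in V,\qquad \text{each }e\in E\text{ once},\qquad 2t\text{ copies of }V.
\]
Then $G$ has a clique of size $k$ if and only if $\alphabal(H)=\alpha(H)$.
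\end{theorem}

\begin{proof}
The list has length $N=2(s+t)$. By Lemma~\ref{lemclosed}, the equality $\alphabal(H)=\alpha(H)$ means that there is a closed set with $s+t$ elements.

If $U$ is a clique of size $k$, then $\{i:S_i\subseteq U,\ |S_i|\le2\}$ is closed and has $s+k^3+\binom k2=s+t$ elements.

Conversely, let $D$ be closed with $|D|=s+t$. As $D\ne\emptyset$, it contains all copies of $\emptyset$. As $D\neq[N]$, it contains no copy of $V$. Since $D$ is closed, its remaining $t$ elements are all the copies of $\{v\}$ for $v$ in some set $U\subseteq V$, together with some set $F$ of edges contained in $U$. Thus
\begin{equation}\label{eqcount}
k^2|U|+|F|=k^3+\tbinom k2 .
\end{equation}
Since $\binom k2<k^2$, this gives $|U|\le k$, and hence $|F|\le\binom k2$. By \eqref{eqcount} both inequalities are equalities, so $U$ is a clique of size $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theomain}]
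The problem lies in NP, since $\alpha(G)$ is computable in polynomial time and a balanced biindependent pair of that size is a certificate. It is NP-hard by Theorem~\ref{theoreduction}, as the list has length $O(|V|^3)$ and so $H$ can be built in polynomial time.
\end{proof}

The same graph $H$ gives the further hardness results of \cite[Corollary 2.9]{LPV}.

\begin{corollary}\label{corall}
Let $G$, $k$ and $H$ be as in Theorem~\ref{theoreduction}. The three inequalities in \eqref{eqchain}, applied to $H$, are all equalities if $G$ has a clique of size $k$, and are all strict otherwise. Hence each of the equalities
\[
g=\gbal,\qquad h=\hbal,\qquad h=\tfrac14\alpha,\qquad \tfrac12\sqrt g=\tfrac14\alpha,\qquad h=\tfrac12\sqrt g
\]
is NP-hard to test on bipartite graphs.
\end{corollary}

\begin{proof}
If the clique exists, the two ends of \eqref{eqchain} agree. Assume it does not, so that no biindependent pair of size $N=\alpha(H)$ is balanced. The copies of $\emptyset$ form a nonempty proper closed set, so $g(H)$ and $h(H)$ are positive. The functions $ab$ and $ab/(a+b)$ are strictly increasing in $a,b>0$. Therefore every optimal pair for $g(H)$ or $h(H)$ is maximal. By Lemma~\ref{lemclosed} it has size $N$, and so it is not balanced. This shows $\hbal(H)<h(H)$, $g(H)<N^2/4$, and $h(H)=g(H)/N<\frac12\sqrt{g(H)}$.
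\end{proof}

\section{Comparison of the semidefinite bounds $h_1(G)$ and $g_1(G)$.}\label{secsdp}

In this section $G=(V=V_1\cup V_2,E)$ is bipartite and we prove Proposition~\ref{propsdp}. Its first inequality is part of \eqref{eqchain}. We treat the other three in turn.

\paragraph{Proof of $\frac12\sqrt{g(G)}\le h_1(G)$.}
The matrix $I/|V|$ shows $h_1(G)\ge0$. For a biindependent pair with $A,B\ne\emptyset$, let $x\in\R^V$ be equal to $1/\sqrt{2|A|}$ on $A$, to $1/\sqrt{2|B|}$ on $B$, and to $0$ elsewhere. Then $xx\T$ is feasible for \eqref{eqh1} with value $\frac12\sqrt{|A|\cdot|B|}$.\hfill\qed

\paragraph{Proof of $h_1(G)\le\frac12\sqrt{g_1(G)}$.}
The dual of \eqref{eqg1} minimizes $\lambda$ subject to
\begin{equation}\label{eqdual}
\begin{pmatrix}\lambda&-u\T/2\\-u/2&\Diag(u)+Z-C\end{pmatrix}\succeq0,
\end{equation}
where $u\in\R^V$ and $Z$ is symmetric with $Z_{ij}=0$ unless $\{i,j\}\in E$. It is strictly feasible: take $Z=0$, all $u_i=|V|$, and $\lambda$ large. By semidefinite duality, $g_1(G)$ is therefore the infimum of $\lambda$ over the solutions for which the matrix in \eqref{eqdual} is positive definite. Fix such a solution, so that $\lambda>0$ and all $u_i>0$. It suffices to show $h_1(G)\le\frac12\sqrt\lambda$.

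Let $w$ agree with $u$ on $V_1$ and with $-u$ on $V_2$. Taking the Schur complement in \eqref{eqdual} and adding $ww\T/(4\lambda)$ gives
\[
P:=\Diag(u)+Z-C-\frac{uu\T-ww\T}{4\lambda}\succeq0 .
\]
Following the classical proof that Cauchy matrices are positive semidefinite (see \cite[Chapter 1]{Bhatia}), let $K\succeq 0$ be the Gram matrix in $L^2(0,\infty)$ of the functions $e^{-u_ix}$ for $i\in V_1$ and $(\sqrt\lambda/u_j)\,e^{-\lambda x/u_j}$ for $j\in V_2$. Then
\begin{align*}
P_{ii}&=u_i,& K_{ii}&=\frac1{2u_i}&&\text{for }i\in V,\\
P_{ij}&=-\frac{\lambda+u_iu_j}{2\lambda},& K_{ij}&=\frac{\sqrt\lambda}{\lambda+u_iu_j}&&\text{for nonadjacent }i\in V_1,\ j\in V_2,
\end{align*}
and $P_{ij}=0$ for distinct $i,j$ on the same side. So $P\circ K$ agrees with $\frac12I-C/\sqrt\lambda$ at all positions that are not edges. For $X$ feasible for \eqref{eqh1}, Schur's product theorem now gives
\[
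0\le\langle P\circ K,X\rangle=\tfrac12-\langle C,X\rangle/\sqrt\lambda,
\]
as required.\hfill\qed

\paragraph{Proof of $\frac12\sqrt{g_1(G)}\le\frac14\alpha(G)$.}
This is the usual clique cover argument for the theta number. Let $X$ be feasible for \eqref{eqg1}, and write the block matrix there as the Gram matrix of a unit vector $y_0$ and vectors $y_i$ ($i\in V$). Set $y_Q=\sum_{i\in Q}y_i$ for $Q\subseteq V$. If $Q$ is an edge or a single vertex, then $\|y_Q\|^2=\sum_{i\in Q}X_{ii}=y_0\T y_Q\le\|y_Q\|$, so $\|y_Q\|\le1$. By K\H{o}nig's theorem, a maximum matching and its uncovered vertices partition $V$ into $\alpha(G)$ such sets. Hence $4\langle C,X\rangle=4\,y_{V_1}\T y_{V_2}\le\|y_V\|^2\le\alpha(G)^2$.\hfill\qed

\begin{remark}
By Proposition~\ref{propsdp} and Corollary~\ref{corall}, the graph $H$ of Theorem~\ref{theoreduction} satisfies $h(H)=h_1(H)$ exactly when the input graph has a clique of size $k$. This recovers the result from \cite[Section 3.3]{LPV} that testing $h=h_1$ is NP-hard.
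\end{remark}

\section{Concluding remarks.}\label{secconcluding}

The hard instances of \cite{LPV} have a perfect matching, and all their maximal independent sets have the same size. The graph $H$ of Theorem~\ref{theoreduction} keeps both properties, by the inclusions $S_i\subseteq S_i$ and by Lemma~\ref{lemclosed}. Moreover, $H$ is connected, because a copy of $\emptyset$ in $V_1$ is adjacent to all of $V_2$ and a copy of $V$ in $V_2$ is adjacent to all of $V_1$. So Theorem~\ref{theomain} and Corollary~\ref{corall} hold already for connected graphs with these two properties. For such graphs the bipartition is unique up to exchanging the sides, and it need not be given as part of the input.

\begin{thebibliography}{99}

\bibitem{Bhatia}
R.~Bhatia. \emph{Positive Definite Matrices}. Princeton University Press, 2007.

\bibitem{CK}
J.~Chen and I.A.~Kanj. Constrained minimum vertex cover in bipartite graphs: complexity and parameterized algorithms. \emph{Journal of Computer and System Sciences}, 67:833--847, 2003.

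\bibitem{FY}
U.~Feige and O.~Yahalom. On the complexity of finding balanced oneway cuts. \emph{Information Processing Letters}, 87:1--5, 2003.

\bibitem{HH}
J.~Herzog and T.~Hibi. Distributive lattices, bipartite graphs and Alexander duality. \emph{Journal of Algebraic Combinatorics}, 22:289--302, 2005.

\bibitem{HHO}
J.~Herzog, T.~Hibi and H.~Ohsugi. Unmixed bipartite graphs and sublattices of the Boolean lattices. arXiv:0806.1088, 2008.

\bibitem{JN}
D.S.~Johnson and K.A.~Niemi. On knapsacks, partitions, and a new dynamic programming technique for trees. \emph{Mathematics of Operations Research}, 8:1--14, 1983.

\bibitem{Karp}
R.M.~Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, pages 85--103. Plenum Press, 1972.

\bibitem{LPV}
M.~Laurent, S.~Polak and L.F.~Vargas. Semidefinite approximations for bicliques and biindependent pairs. arXiv:2302.08886, 2023. Statement numbers refer to the arXiv text.

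\bibitem{Peeters}
R.~Peeters. The maximum edge biclique problem is NP-complete. \emph{Discrete Applied Mathematics}, 131:651--654, 2003.

\bibitem{Villarreal}
R.H.~Villarreal. Unmixed bipartite graphs. arXiv:math/0606479, 2006.

\end{thebibliography}

\end{document}
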